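\documentclass[11pt]{article}
\usepackage{cite}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{fullpage}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}

\newenvironment{proof}{\par\noindent\emph{Proof. }}{\hfill\ensuremath{\Box}\par\medskip}

\newcommand{\aps}{\sqsubseteq}
\newcommand{\I}{\mathcal{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bA}{\mathtt{A}}
\newcommand{\bC}{\mathtt{C}}
\newcommand{\bG}{\mathtt{G}}
\newcommand{\bU}{\mathtt{U}}

\title{Faster Arc-Annotated Subsequence Matching in Less Space,\\ with Conditional Lower Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The nested arc-preserving subsequence problem asks whether a pattern $P$ of length $m$ can be produced by deleting bases from a text $Q$ of length $n$, where both strings carry non-crossing arcs that model the base pairs of an RNA molecule. The best previous algorithm, by Bille and G{\o}rtz [Algorithmica 2012], takes $O(nm)$ time and $O(n+m)$ words of space. For alphabets of constant size, such as that of RNA, we give a deterministic algorithm that takes $O(n+nm/\log^2 n)$ time and $O(n)$ \emph{bits} of working space. For arbitrary integer alphabets we obtain $O(n+nm\log\log n/\log^2 n)$ time and linear space. We also show that little room is left in the running time. Under the Orthogonal Vectors conjecture no algorithm takes $O((nm)^{1-\delta})$ time, for any polynomial relation between $m$ and $n$. Moreover, for $m=\Theta(n)$, any asymptotic improvement of our bound for RNA would beat the Masek--Paterson bound for deciding whether two binary strings have a common subsequence of a given length.
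\end{abstract}

\section{Introduction}
An \emph{arc-annotated string} consists of a string, whose characters are called \emph{bases}, and a set of \emph{arcs}, each joining two of its positions. It is \emph{nested} if every position lies on at most one arc and no two arcs cross. Deleting a base also removes the arc incident to it, if any. We write $P\aps Q$, and call $P$ an \emph{arc-preserving subsequence} of $Q$, if some set of deletions turns $Q$ into $P$. In the \emph{nested arc-preserving subsequence problem} (NAPS) we are given a nested \emph{pattern} $P$ of length $m$ and a nested \emph{text} $Q$ of length $n$, and must decide whether $P\aps Q$.

The problem comes from the study of RNA. A molecule is a string over $\{\bA,\bC,\bG,\bU\}$, and the bonds of its secondary structure form nested arcs. Thus NAPS tests whether a motif occurs in a molecule with respect to both sequence and structure.

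Gramm, Guo, and Niedermeier~\cite{GGN2006} solved NAPS in $O(nm)$ time and space. Bille and G{\o}rtz~\cite{BG2012} reduced the space to $O(n+m)$ words within the same time, and Damaschke~\cite{Damaschke2006} obtained $O(n+m^2)$ time for a restricted case. For the unrestricted problem we know of no earlier $o(nm)$ time bound and no earlier conditional lower bound.

\subsection{Results}
As in~\cite{BG2012}, we work on a unit-cost RAM with words of $\Theta(\log n)$ bits and the usual arithmetic, boolean, and shift instructions. A base is an integer that fits in a word. The input is read-only and gives the base and the arc at any position in constant time. Space means working space and is counted in words unless we say otherwise. We assume $m\le n$, since otherwise the answer is no.

\begin{theorem}\label{thm:main}
NAPS can be solved deterministically
\begin{itemize}
\item[(i)] in time $O(n+nm/\log^2 n)$ and space $O(n/\log n)$, that is, $O(n)$ bits, if the alphabet has constant size, and
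\item[(ii)] in time $O(n+nm\log\log n/\log^2 n)$ and space $O(n)$ for every alphabet.
\end{itemize}
\end{theorem}
For RNA this improves the time of~\cite{BG2012} by a factor of $\min\{m,\log^2 n\}$ and the space by a factor of $\log n$. The space is proportional to the number of bits needed to write down the input.

One would like to save a polynomial factor in the time, or at least further logarithms. The next two theorems give evidence against both. The \emph{Orthogonal Vectors} (OV) problem asks whether two sets of $N$ vectors in $\{0,1\}^d$ contain an orthogonal pair, with one vector from each set. The \emph{OV conjecture} says that for every $\delta>0$ there is a $c$ such that OV with $d=\lceil c\log N\rceil$ cannot be solved in time $O(N^{2-\delta})$.

\begin{theorem}\label{thm:ov}
Let $0<\alpha\le 1$ and $0<\delta<1$ be constants. Unless the OV conjecture is false, NAPS over $\{\bA,\bC,\bG,\bU\}$ with $m=\Theta(n^\alpha)$ cannot be solved in time $O((nm)^{1-\delta})$.
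\end{theorem}
In particular, the conjecture excludes every bound of the form $O(n+m^c)$, so Damaschke's bound does not extend to the unrestricted problem.

\begin{theorem}\label{thm:lcs}
Deciding whether two binary strings of total length $N$ have a common subsequence of length $k$ reduces in time $O(N)$ to one instance of NAPS over $\{\bA,\bC,\bG,\bU\}$ with $m,n=\Theta(N)$. In this instance $P$ has no arcs, and of any two arcs of $Q$ one encloses the other.
\end{theorem}
The best worst-case bound we know of for this common subsequence problem is $O(N^2/\log^2 N)$, from the 1980 algorithm of Masek and Paterson~\cite{MP1980}. Hence, for $m=\Theta(n)$, the time in Theorem~\ref{thm:main}(i) cannot be improved by more than a constant factor without improving theirs.

Both lower bounds are conditional, and the one that is tight up to constant factors concerns only $m=\Theta(n)$. We leave open whether the factor $\log\log n$ in Theorem~\ref{thm:main}(ii) can be removed. The same factor appears in Grabowski's bound for longest common subsequences over large alphabets~\cite{Grabowski2016}.

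\subsection{Techniques}
We use tabulation~\cite{ADKF1970,MP1980} to handle $\Theta(\log n)$ bases of $P$ against $\Theta(\log n)$ bases of $Q$ in constant time. The difficulty is that the recurrences of~\cite{GGN2006,BG2012} are not local. Matching a single arc can move the end of a matched prefix arbitrarily far, and the test for it reads the table at another starting position.

We therefore keep a different state, the \emph{frontier}. It lists the inclusion-maximal substrings of $P$ that cut no arc and can be embedded in the current piece of $Q$. We show that when the piece grows by $L$ bases, each new maximal substring arises from an old one by adding at most $L$ bases. Moreover, the possible additions depend only on the bases next to its two ends. Viewed as points in the plane, the substrings of a frontier form a staircase, which meets only $O(1+m/L)$ tiles of size $L\times L$. Each tile can be updated by one table lookup.

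Next, we cut $Q$ into $O(n/L)$ small pieces, in the manner of tree clustering~\cite{Frederickson1997,BG2011}. From Bille and G{\o}rtz~\cite{BG2012} we take the ideas of visiting the larger subproblem first and of storing a state in $O(m)$ bits. Together these still need $\Theta(m\log n)$ bits. To reach $O(n)$ bits we evaluate small parts of $Q$ against short, slightly overlapping windows of $P$.

Finally, for large alphabets we rename bases locally, following Bille and Farach-Colton~\cite{BFC2008} and Grabowski~\cite{Grabowski2016}. Used directly, this loses a factor of $(\log\log n)^2$. For long patterns we recover one factor of $\log\log n$ from the observation that a stretch of $P$ that can be matched within a short piece of $Q$ is a subsequence of that piece, and so can be written as a bit mask.

\subsection{Related Work}
Arc-annotated strings and their comparison were studied by Evans~\cite{Evans1999}. If arcs may cross, the arc-preserving subsequence problem becomes NP-complete, see~\cite{Evans1999,GGN2006}.

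When every base lies on an arc, NAPS is the \emph{ordered tree inclusion problem}~\cite{KM1995}. Bille and G{\o}rtz~\cite{BG2011} solved it in linear space and time $O(nm/\log n+n\log n)$, and Theorem~\ref{thm:main} improves this bound too. Chen and Chen~\cite{CC2015} have claimed a near-linear bound for tree inclusion, which we have not verified and do not use. Both of our reductions rely on unpaired pattern bases and say nothing about that special case.

OV entered fine-grained complexity through Williams~\cite{Williams2005}. Reductions from OV to longest common subsequence by means of vector gadgets are due to Abboud, Backurs, and Vassilevska Williams~\cite{ABV2015} and, for binary strings, to Bringmann and K{\"u}nnemann~\cite{BK2015}. Our proof of Theorem~\ref{thm:ov} also uses such gadgets. The OV conjecture was traditionally derived from the Strong Exponential Time Hypothesis, whose refutation was announced in October 2026. The OV conjecture itself remains open; see the account in~\cite{Chukhin2026}.

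\subsection{Outline}
Sec.~\ref{sec:prelim} fixes the notation and Sec.~\ref{sec:recurrence} develops the recurrence for frontiers. Sec.~\ref{sec:algorithm} obtains the time bound for constant alphabets, and Sec.~\ref{sec:space} lowers the space to $O(n)$ bits. Large alphabets are treated in Sec.~\ref{sec:alphabet} and the lower bounds in Sec.~\ref{sec:lower}.

\section{Preliminaries and Notation}\label{sec:prelim}
All arc-annotated strings below are nested, and logarithms are to base $2$. Positions are numbered from $0$. A set of positions of $S$ \emph{induces} the string formed by its bases and by the arcs with both ends in the set. We write $S[j,k)$ for the string induced by $j,\ldots,k-1$, and $\epsilon$ for the empty string. In a concatenation $XY$ no arc joins $X$ to $Y$.

A set of positions, or the substring it induces, is \emph{closed} if no arc has exactly one end in it. Unions and differences of closed sets are closed. The \emph{type} of a position says whether it is unpaired, the left end of an arc, or the right end of an arc. If we read the last two types as parentheses, then the arcs are the matching pairs, and a substring is closed exactly when its parentheses are balanced. A \emph{typed string} is a sequence of bases together with their types.

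An \emph{embedding} of $S$ in $T$ is a strictly increasing map $f$ from the positions of $S$ to those of $T$ that preserves bases and for which $(i,i')$ is an arc of $S$ if and only if $(f(i),f(i'))$ is an arc of $T$. Thus $S\aps T$ if and only if an embedding exists. The restriction of an embedding to a set of positions is an embedding of the induced string. We need the following form of the Splitting Lemma of~\cite{BG2012}.

\begin{lemma}\label{lem:split}
Let $K$ be a closed set of positions of $T$, let $f$ be a strictly increasing map from the positions of $S$ to those of $T$, and let $J=f^{-1}(K)$. Then $f$ is an embedding if and only if $J$ is closed and the restrictions of $f$ to $J$ and to its complement are embeddings.
\end{lemma}
\begin{proof}
If $f$ is an embedding, an arc leaving $J$ would be mapped to an arc leaving $K$, so $J$ is closed. Conversely, the only condition not covered by the two restrictions is the arc condition for one position in $J$ and one outside $J$. Neither these positions nor their images are joined by an arc.
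\end{proof}

A \emph{context} $C$ is an arc-annotated string with one marked gap, the \emph{hole}, written $\Box$. The hole may lie between two bases or at either end. We write $|C|$ for the number of bases of $C$, and $C[X]$ for the result of inserting $X$ into the hole. Note that $X$ is closed in $C[X]$.

A \emph{pair} is an element of $\{0,\ldots,m\}^2$. A pair $(j',k')$ \emph{dominates} $(j,k)$ if $j'\le j$ and $k\le k'$. This is a partial order, and $\max S$ denotes the set of maximal elements of a set $S$ of pairs. We say that $S'$ dominates $S$ if each pair of $S$ is dominated by a pair of $S'$. Two sets that dominate each other have the same maximal elements.

\section{The Dynamic Programming Recurrence}\label{sec:recurrence}
In this section we define frontiers and show how they behave under concatenation and under insertion into a context.

\begin{definition}
A \emph{segment} is a pair $(j,k)$ with $j\le k$ such that $P[j,k)$ is closed in $P$. For an arc-annotated string $X$, let $\I(X)$ be the set of segments $(j,k)$ with $P[j,k)\aps X$. The \emph{frontier} of $X$ is $\F(X)=\max\I(X)$.
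\end{definition}
Every empty segment $(j,j)$ belongs to $\I(X)$, and so does every segment dominated by a member of $\I(X)$. We have $\F(\epsilon)=\{(j,j)\mid 0\le j\le m\}$, and $P\aps Q$ if and only if $(0,m)\in\F(Q)$.

For example, let $X$ be $\bA\bU$ with an arc joining the two bases. If $P=X$, then $\F(X)=\{(0,2)\}$. If $P$ is $\bA\bU$ without the arc, then $\F(X)=\{(0,1),(1,2)\}$.

\begin{lemma}\label{lem:concat}
For all $X$ and $Y$,
\[
\F(XY)=\max\{(j,k')\mid (j,k)\in\F(X),\ (j',k')\in\F(Y),\ j'\le k\}.
\]
\end{lemma}
\begin{proof}
Let $S$ be the set in braces. We show that $S$ and $\I(XY)$ dominate each other.

Let $(p,q)\in\I(XY)$. By Lemma~\ref{lem:split} there is a $g$ with $(p,g)\in\I(X)$ and $(g,q)\in\I(Y)$. Choose $(j,k)\in\F(X)$ dominating $(p,g)$ and $(j',k')\in\F(Y)$ dominating $(g,q)$. Then $j'\le g\le k$, so $(j,k')\in S$, and this pair dominates $(p,q)$.

Now let $(j,k')\in S$ arise from $(j,k)$ and $(j',k')$, both of which lie in $\I(XY)$. If $k'\le k$, it is dominated by $(j,k)$, and if $j'\le j$, it is dominated by $(j',k')$. Otherwise $j<j'\le k<k'$. Then the positions of $P[k,k')$ are those of $P[j',k')$ minus those of $P[j,k)$. Hence $(k,k')$ is a segment, and it lies in $\I(Y)$. By Lemma~\ref{lem:split}, $(j,k')\in\I(XY)$.
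\end{proof}

\begin{definition}
For a context $C$ and a segment $(j,k)$, let $E_C(j,k)$ be the set of segments $(j',k')$ dominating $(j,k)$ with the following property. The string induced by the positions of $P[j',j)$ and $P[k,k')$ has an embedding in $C$ that maps $P[j',j)$ to the left of the hole and $P[k,k')$ to the right of it.
\end{definition}
The next lemma says that it suffices to extend \emph{maximal} segments. This is what makes the recurrence local.

\begin{lemma}\label{lem:context}
For every context $C$ and every $X$,
\[
\F(C[X])=\max\bigcup_{(j,k)\in\F(X)}E_C(j,k).
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:split} the union is contained in $\I(C[X])$. It remains to show that it dominates $\I(C[X])$.

Let $(p,q)\in\I(C[X])$, and let $f$ embed $P[p,q)$ in $C[X]$. Choose $p\le p'\le q'\le q$ such that $f$ maps $P[p,p')$ to the left of $X$, maps $P[p',q')$ into $X$, and maps $P[q',q)$ to the right of $X$. By Lemma~\ref{lem:split}, $(p',q')\in\I(X)$. Let $(j,k)\in\F(X)$ dominate $(p',q')$, and put $j'=\min\{p,j\}$ and $k'=\max\{q,k\}$.

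Both $(p,q)$ and $(j,k)$ dominate $(p',q')$, so the positions of $P[j',k')$ are the union of those of $P[p,q)$ and $P[j,k)$. Hence $(j',k')$ is a segment. Every position of $P[j',j)$ belongs to $P[p,p')$, and every position of $P[k,k')$ belongs to $P[q',q)$. Restricting $f$ to these positions shows that $(j',k')\in E_C(j,k)$, and $(j',k')$ dominates $(p,q)$.
\end{proof}

\begin{lemma}\label{lem:local}
Let $(j,k)$ be a segment and let the pair $(j',k')$ dominate it. Whether $(j',k')\in E_C(j,k)$ is determined by the sequences of types of $P[j',j)$ and $P[k,k')$, the types and the hole of $C$, and the information which bases of these two substrings equal which bases of $C$.
\end{lemma}
\begin{proof}
The parentheses of $P[j,k)$ are balanced. Removing them changes neither whether the parentheses of $P[j',k')$ are balanced nor, if they are, how the remaining ones match. The two sequences of types therefore tell whether $(j',k')$ is a segment and, if so, give the arcs of the induced string. The arcs of $C$ are given by its types. Apart from arcs and order, an embedding involves only equalities between bases of the two strings.
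\end{proof}

\section{The Algorithm}\label{sec:algorithm}
We now solve NAPS for constant alphabets in $O(n+nm/\log^2 n)$ time and $O(n)$ space. The tools in Sections~\ref{sec:decomposition} and~\ref{sec:frontiers} work for all alphabets and are used again later.

Let $L=\lfloor\eta\log n\rfloor$ for a small constant $\eta>0$. We may assume that $n$ exceeds any fixed constant. Suppose that a function has values of $O(L)$ bits, can be evaluated in time $2^{O(L)}$, and is determined by a \emph{key} of $O(L)$ bits. We keep an array indexed by keys and fill in an entry the first time it is needed. Initializing and filling the array takes $2^{O(L)}$ time and space in total, and apart from this an evaluation takes constant time. We call such an evaluation a \emph{lookup}. The constants hidden in $O(L)$ do not depend on $\eta$, so we can choose $\eta$ such that every term $2^{O(L)}$ below is $O(n^{1/16})$.

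\subsection{Decomposing the Text}\label{sec:decomposition}
An \emph{expression} for $Q$ is a rooted tree in which every node represents a closed substring of $Q$, and the root represents $Q$. A leaf represents $\epsilon$. A \emph{wrap node} has a context $C$ and one child, and represents $C[X]$ if the child represents $X$. A \emph{join node} has two children representing nonempty strings $X$ and $Y$, and represents $XY$. Each node stores the two ends of its substring, which also identifies the contexts.

\begin{lemma}\label{lem:decomposition}
For $6\le h\le n$, an expression for $Q$ with $O(n/h)$ nodes and contexts of at most $h$ bases can be built in time $O(n)$ and space $O(n/h)$.
\end{lemma}
\begin{proof}
Let $\tau=\lfloor h/3\rfloor\ge2$. We work top-down from $X=Q$. If $X$ is empty we create a leaf. Otherwise we write $X=YZ$, where $Y$ is the shortest nonempty closed prefix of $X$. Thus $Y$ is an unpaired base or has the form $aY'b$ with an arc joining $a$ and $b$, and we find it in constant time. There are three cases.
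\begin{enumerate}
\item If $|Y|\le\tau$, peel off the context $Y\Box$ and continue with $Z$.
\item If $|Y|>\tau$ and $|Z|\le\tau$, peel off the context $a\Box bZ$ and continue with $Y'$.
\item If $|Y|>\tau$ and $|Z|>\tau$, create a join node and process both $Y$ and $Z$.
\end{enumerate}
Consecutively peeled contexts are composed into one. We turn the composed context into a wrap node as soon as it has more than $\tau$ bases or we reach a join node or a leaf. It then has at most $2\tau+2\le h$ bases.

If there are join nodes, consider those of their children whose subtrees contain no join node. They represent disjoint substrings of length more than $\tau$, and each has exactly one leaf in its subtree. Hence there are $O(n/\tau)$ leaves and join nodes. Different contexts use disjoint sets of positions, so at most $n/\tau$ of them have more than $\tau$ bases. Every other wrap node is the parent of a join node or a leaf. Each step takes constant time and either removes a base or creates a node. We store only the nodes and the pending children of join nodes.
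\end{proof}

\subsection{Manipulating Frontiers}\label{sec:frontiers}
If an antichain of pairs is sorted by first coordinate, then both coordinates increase strictly. It is therefore determined by its set of first coordinates and its set of second coordinates. We store a frontier as the two bit strings of length $m+1$ that represent these sets.

A \emph{blocking} partitions $\{0,\ldots,m\}$ into $B$ consecutively numbered intervals of size at most $L$, called \emph{blocks}. We also view a block as a typed substring of $P$. For this purpose position $m$ gets an unpaired dummy base, which lies in no segment. In the \emph{uniform} blocking all blocks but the last have size $L$, and $B=O(1+m/L)$.

The \emph{tile} $(s,t)$ is the set of pairs with first coordinate in block $s$ and second coordinate in block $t$. An antichain inside a tile has a \emph{code} of $2L$ bits, consisting of two masks that mark its coordinates relative to the starts of the two blocks. A \emph{packet} is a nonempty antichain inside a tile, stored in $O(1)$ words as $s$, $t$, and the code. One lookup gives the first or last pair of a packet.

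\begin{lemma}\label{lem:primitives}
Given a blocking with $B$ blocks, we can do each of the following in time and space $O(B)$.
\begin{itemize}
\item[(i)] Split a frontier into a sorted list of at most $2B$ packets.
\item[(ii)] Given $O(B)$ packets with union $S$, compute the two bit strings of $\max S$.
\item[(iii)] Compute $\F(XY)$ from $\F(X)$ and $\F(Y)$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) We scan the two bit strings block by block, keeping for each a mask of the unreported ones in its current block. If a mask is zero, we load the next block of that string. Otherwise let $c$ be the smaller of the numbers of ones in the two masks. By a lookup we remove the first $c$ ones from both masks and report them as a packet. This empties at least one mask. Hence there are $O(B)$ steps and at most $2B$ packets.

(ii) Radix sort the packets by tile. Merge packets of the same tile two at a time, using a lookup to keep the maximal pairs of the union. For each $s$, let $K_s$ be the largest second coordinate of a remaining pair whose first coordinate lies in a block before $s$. For each $t$, let $J_t$ be the smallest first coordinate of a remaining pair whose second coordinate lies in a block after $t$. If there is no such pair the values are $-\infty$ and $+\infty$, respectively. Two scans compute all of them.

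A pair $(j,k)$ in tile $(s,t)$ can be dominated from another tile $(s',t')$ only if $s'<s$ or $t'>t$. It follows that it is dominated from another tile if and only if $k\le K_s$ or $j\ge J_t$. We express these two thresholds relative to the starts of the blocks, clip them to $[-1,L]$, and remove the dominated pairs from each packet by a lookup. Finally, we write the surviving masks into two zeroed bit strings.

(iii) Use (i) to split $\F(X)$ into packets $\pi_1,\pi_2,\ldots$ and $\F(Y)$ into packets $\pi'_1,\pi'_2,\ldots$. Let $S_a$ be the smallest interval containing the second coordinates of $\pi_a$. Let $R_b$ be the interval that starts at the least first coordinate of $\pi'_b$ and ends just before that of $\pi'_{b+1}$, or at $m$ for the last packet. The intervals $R_b$ partition $\{0,\ldots,m\}$, since some pair of $\F(Y)$ dominates $(0,0)$. The intervals $S_a$ are also disjoint and sorted. Hence only $O(B)$ combinations $(a,b)$ have $S_a\cap R_b\ne\emptyset$, and a merge finds them.

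For each such combination, with $\pi_a$ in tile $(s,t)$ and $\pi'_b$ in tile $(s',t')$, we form
\[
\max\{(j,k')\mid (j,k)\in\pi_a,\ (j',k')\in\pi'_b,\ j'\le k\}.
\]
This antichain lies in tile $(s,t')$. Its code is determined by the two input codes and the sign of $t-s'$, so it costs one lookup. We apply (ii) to the nonempty results.

All pairs produced belong to the set in Lemma~\ref{lem:concat}. They also dominate that set. Indeed, for $(j,k)\in\pi_a$ the largest $k'$ comes from the last pair $(j',k')\in\F(Y)$ with $j'\le k$. This pair lies in the packet $\pi'_b$ with $k\in R_b$, and the combination $(a,b)$ is among those considered.
\end{proof}

We turn to contexts. A blocking has \emph{reach} $\rho$ for $C$ if, whenever $(j,k)$ is a segment in tile $(s,t)$, every pair of $E_C(j,k)$ lies in a tile $(s-u,t+v)$ with $0\le u,v\le\rho$. If $|C|\le L$, the uniform blocking has reach $1$, since neither coordinate can move by more than $|C|$.

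Let $\pi$ be a packet of segments in tile $(s,t)$. Its \emph{neighborhood} is the list of blocks $s-\rho,\ldots,s$ and $t,\ldots,t+\rho$, where blocks that do not exist count as empty strings. Its \emph{expansion} is a list of $(\rho+1)^2$ codes. Entry $(u,v)$ encodes the maximal pairs among those pairs of $\bigcup_{(j,k)\in\pi}E_C(j,k)$ that lie in tile $(s-u,t+v)$.

\begin{lemma}\label{lem:wrap}
Let $|C|\le L$, and let a blocking with $B$ blocks have reach $\rho\le2$ for $C$.
\begin{itemize}
\item[(i)] The expansion of a packet can be computed in time $2^{O(L)}$. It is determined by the code of the packet, the sequences of types of the blocks in its neighborhood, the types and the hole of $C$, and the equalities between bases of the neighborhood and bases of $C$.
\item[(ii)] We can compute $\F(C[X])$ from $\F(X)$ using $O(B)$ time and space and $O(B)$ expansions.
\end{itemize}
\end{lemma}
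\begin{proof}
For (i), try every segment of the packet, each of the $O(L^2)$ pairs within reach, and every subset of the positions of $C$ as the image of an embedding. The second claim follows from Lemma~\ref{lem:local}, because the substrings $P[j',j)$ and $P[k,k')$ lie in the neighborhood and codes are relative to block starts. For (ii), split $\F(X)$ into packets, expand each of them, and apply Lemma~\ref{lem:primitives}(ii) to the resulting $O(B)$ packets. The result is $\F(C[X])$ by Lemma~\ref{lem:context}.
\end{proof}

\subsection{The Algorithm}\label{sec:main}
Assume that the alphabet has constant size. We use the uniform blocking and build an expression for $Q$ with $h=L$. We encode every block, and every context with its hole, as a typed string of $O(L)$ bits. Then we compute the frontier of each node recursively.

\paragraph{Case 1: a leaf.} Return $\F(\epsilon)$, whose two bit strings consist of ones.

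\paragraph{Case 2: a wrap node with context $C$.} Compute the frontier of the child and apply Lemma~\ref{lem:wrap}(ii). Each expansion is a lookup. Its key consists of the code of the packet, the encodings of the four blocks in its neighborhood, and the encoding of $C$.

\paragraph{Case 3: a join node.} Call the child with the longer string \emph{heavy} and the other one \emph{light}, breaking ties arbitrarily. Compute the frontier of the heavy child, then that of the light child, and apply Lemma~\ref{lem:primitives}(iii).

\medskip\noindent
We answer yes if and only if the frontier of the root contains $(0,m)$, that is, if it equals $\{(0,m)\}$.

\subsection{Analysis}\label{sec:analysis}
The key in Case 2 has $O(L)$ bits and determines the expansion by Lemma~\ref{lem:wrap}(i). Correctness therefore follows by induction over the expression. The preprocessing, including all tables, takes $O(n)$ time. Each of the $O(n/L)$ nodes takes $O(1+m/L)$ time, for a total of $O(n+nm/L^2)$.

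The \emph{light depth} of a node is the number of light nodes on the path from the root to it, including the node itself. A node of light depth $i$ represents a string of length at most $n/2^i$. Light nodes represent nonempty strings, so $i\le\log n$. A frontier has to be kept across a recursive call only when that call is to a light child. Thus $O(\log n)$ frontiers of $O(1+m/\log n)$ words are stored at any time. We have shown the following.

\begin{lemma}\label{lem:linear}
For alphabets of constant size, NAPS can be solved in time $O(n+nm/\log^2 n)$ and space $O(n)$.
\end{lemma}

\section{Reducing the Space to $O(n)$ Bits}\label{sec:space}
Apart from the stored frontiers, everything in Sec.~\ref{sec:main} already fits in $O(n/L)$ words. This includes the expression, the recursion stack, the encoded blocks and contexts, and the tables. To shrink the stored frontiers we use that a short string can contain only short segments.

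A \emph{window} $W$ is a nonempty range of consecutive blocks of the uniform blocking, and $|W|$ is its number of blocks. Let $\I_W(X)$ consist of the segments in $\I(X)$ with both coordinates in $W$, and let $\F_W(X)=\max\I_W(X)$. Lemmas~\ref{lem:concat} and~\ref{lem:context} hold for $\F_W$, with $E_C$ restricted to pairs within $W$. The proofs are unchanged, since every coordinate constructed in them lies between coordinates that are already given. Hence the three cases of the algorithm can be run on $W$ alone, in time and space $O(|W|)$ each. We keep bit strings only for $W$, count blocks from the start of $W$ when sorting, and discard the entries of an expansion whose tiles fall outside $W$.

We evaluate the root on the window of all $B$ blocks. A node evaluated on $W$ passes $W$ on to its only child or to its heavy child. For a light child of light depth $i\ge1$, representing a string $Y$, we put
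\[
e_i=\lceil n/(2^iL)\rceil
\]
and proceed as follows.
\begin{enumerate}
\item Cut $W$ into runs of $i^2e_i$ blocks, of which the last may be shorter.
\item Extend each run to the right by $e_i$ blocks, stopping at the end of $W$. Call the resulting windows $W_1,W_2,\ldots$.
\item Compute $\F_{W_1}(Y),\F_{W_2}(Y),\ldots$ recursively, one after the other, and collect their packets.
\item Apply Lemma~\ref{lem:primitives}(ii) to the collected packets.
\end{enumerate}

\begin{lemma}\label{lem:windows}
This procedure returns $\F_W(Y)$, and $\sum_r|W_r|\le(1+1/i^2)|W|$.
\end{lemma}
\begin{proof}
A segment $(j,k)\in\I_W(Y)$ has $k-j\le|Y|\le e_iL$. It therefore lies in the extension of the run that contains $j$. Hence $\I_W(Y)=\bigcup_r\I_{W_r}(Y)$, which gives the first claim. The last run is not extended, and each other run has exactly $i^2e_i$ blocks and gains at most $e_i$. This gives the second claim.
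\end{proof}

By Lemma~\ref{lem:windows} we collect $O(|W|)$ packets, so the work at a node evaluated on $W$ is $O(|W|)$, not counting recursive calls. Furthermore, the windows on which any one node is evaluated have total size at most $B\prod_{i\ge1}(1+1/i^2)=O(B)$. The running time thus remains $O(n+nm/L^2)$.

Now consider the recursion stack at any moment. For each light depth, at most one node on the stack is waiting for its light child. Only these nodes and the current node hold more than $O(1)$ words. Each of them holds $O(|W|)$ words, where $W$ is its window. We have $|W|=B$ at light depth $0$ and $|W|\le(i^2+1)e_i$ at light depth $i\ge1$. The total is
\[
O\Bigl(B+\sum_{1\le i\le\log n}i^2\Bigl(\frac{n}{2^iL}+1\Bigr)\Bigr)=O(n/L+\log^3n)=O(n/\log n)
\]
words. This proves Theorem~\ref{thm:main}(i).

\section{Large Alphabets}\label{sec:alphabet}
We return to the algorithm of Sec.~\ref{sec:main}, without windows. The alphabet matters only for the keys in Case 2. Let $\ell=\lfloor L/\log L\rfloor$, so that a typed string of length $\ell$ over $O(L^2)$ symbols fits in $O(L)$ bits. We aim for time $O(n+nm/(L\ell))$, which is the bound of Theorem~\ref{thm:main}(ii).

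First, by radix sort, we rename the bases in $O(n)$ time so that those of $P$ lie in $\{1,\ldots,m\}$ and all other bases of $Q$ become $0$. This does not change the answer. We then distinguish two cases. For short patterns we tabulate separately for each tile, and for long patterns separately for each context.

\subsection{Short Patterns}
Suppose that $m\le n^{1/8}$. We use the uniform blocking and an expression with $h=\ell$. Divide the blocks into $O(1+m/L^2)$ \emph{groups} of at most $L$ consecutive blocks. For each group, give distinct positive \emph{names} to the $O(L^2)$ bases that occur in the group or in one of the two adjacent blocks, and give the name $0$ to all other bases. The arrays of names take $O(m^2)=O(n)$ time and space in total.

At a wrap node with context $C$ we encode $C$ once for each group, replacing its bases by their names in that group. Each encoding has $O(L)$ bits and is computed in $O(\ell)$ time. The key of a packet in tile $(s,t)$ consists of $s$, $t$, the code of the packet, and the encodings of $C$ for the groups containing blocks $s$ and $t$. The numbers $s$ and $t$ fix the neighborhood, and the two encodings tell which of its bases equal which bases of $C$. So the key determines the expansion by Lemma~\ref{lem:wrap}(i).

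This table is a constant-time array of the usual kind for each tile, and costs $B^2\cdot2^{O(L)}=O(n)$ time and space in total. Each of the $O(n/\ell)$ nodes takes time $O(\ell(1+m/L^2)+m/L)$. The total is $O(n+nm/(L\ell))$.

\subsection{Long Patterns}
Suppose that $m>n^{1/8}$. We use an expression with $h=L$ and treat leaves and join nodes as before. At every wrap node we start with empty tables for the lookups described below, so the context need not be part of their keys. This costs $2^{O(L)}=O(\sqrt m)=O(m/\ell)$ time per node.

List the wrap nodes in the order in which their contexts are applied, and divide the list into \emph{batches} of $L$ nodes. At the start of a batch, give distinct positive names to the at most $L^2$ bases of its contexts, and give the name $0$ to all other bases. This renaming preserves equalities and inequalities between bases of $P$ and bases of these contexts. Cut the renamed pattern, including the dummy base, into \emph{chunks} of length $\ell$, of which the last may be shorter. Encode each chunk as a typed string of $O(L)$ bits. This takes $O(m+L^2)$ time per batch and $O(n+nm/L^2)$ time overall.

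\begin{lemma}\label{lem:blocking}
For each context $C$ of the current batch we can compute, in time $O(m/\ell)$, a blocking with $O(m/\ell)$ blocks and reach $2$ for $C$. We also obtain for each block a description of $O(L)$ bits that, together with $C$, determines its renamed typed string.
\end{lemma}
\begin{proof}
Let $w$ be the renamed string of bases of $C$, without arcs and hole. In this proof ``subsequence'' has its ordinary meaning and ignores arcs. We form blocks greedily from left to right. If the next chunk is not a subsequence of $w$, it forms a block by itself. Otherwise the block is the longest run of chunks, starting with this one, whose concatenation is a subsequence of $w$. Every block has length at most $L$, and there are no more blocks than chunks.

A block of the first kind is described by the encoding of its chunk. A block of the second kind is described by its sequence of types and the $L$-bit mask of its leftmost occurrence as a subsequence of $w$. One more bit tells the kinds apart. The description of a partial block and the encoding of the next chunk determine whether the chunk can be appended and, if so, the new description and length. Hence the construction takes $O(1)$ lookups per chunk.

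By construction, a block followed by the next chunk is never a subsequence of $w$. Thus no substring of $P$ that is a subsequence of $w$ contains two entire consecutive blocks. If $(j',k')\in E_C(j,k)$, then both $P[j',j)$ and $P[k,k')$ are subsequences of $w$. So at most one block lies strictly between the blocks of $j'$ and $j$, and the same holds for $k$ and $k'$. The reach is therefore $2$.
\end{proof}

We apply Lemma~\ref{lem:wrap}(ii) with this blocking. Frontiers are stored as bit strings, so the blocking may change freely from node to node. The key of a packet consists of its code and the descriptions of the six blocks in its neighborhood. It has $O(L)$ bits and, for the fixed context $C$, determines the expansion. Each of the $O(n/L)$ nodes thus takes time $O(m/\ell)$.

In both cases the time is $O(n+nm/(L\ell))$. The stored frontiers take $O(m+\log n)$ words as in Sec.~\ref{sec:analysis}, and everything else takes $O(n)$ words. This proves Theorem~\ref{thm:main}(ii).

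\section{Lower Bounds}\label{sec:lower}
Both reductions rest on one observation: two unpaired bases of $P$ cannot be mapped to the two ends of an arc of $Q$. Such an arc therefore forces a choice between its ends.

\subsection{Orthogonal Vectors}
For $v\in\{0,1\}^d$ define the gadget
\[
g(v)=\bA\;\;\bU^{v_1}\bA\,\bU^{v_2}\bA\cdots\bU^{v_d}\bA\;\;\bU,
\]
with a single arc, joining its first and last base. Then $g(u)\aps g(v)$ if and only if $u\le v$ in every coordinate. Indeed, an embedding must map the arc to the arc. It must then map the $d$ inner copies of $\bA$ to the $d$ inner copies of $\bA$ in order, which forces $u\le v$. The converse is immediate. Writing $\bar b$ for the complement of $b$, we get that $a$ and $b$ are orthogonal if and only if $g(a)\aps g(\bar b)$. Also $g(a)\aps g(\mathbf 1)$ for all $a$, where $\mathbf 1$ is the all-ones vector.

\begin{lemma}\label{lem:ov}
Given $a_1,\ldots,a_M$ and $b_1,\ldots,b_N$ in $\{0,1\}^d$, with $1\le M\le N$, we can construct in time $O(Nd)$ strings $P$ and $Q$ with $m=\Theta(Md)$ and $n=\Theta(Nd)$ such that $P\aps Q$ if and only if some $a_i$ is orthogonal to some $b_t$.
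\end{lemma}
\begin{proof}
Let
\begin{align*}
P&=\bG\,g(a_1)\,\bG\,g(a_2)\cdots\bG\,g(a_M)\,\bG\;\bC^{M+1},\\
Q&=\underbrace{\bigl(\bG\,g(\mathbf 1)\bigr)^M}_{\text{left}}\;
\underbrace{\bG\,g(\bar b_1)\,\bG\cdots\bG\,g(\bar b_N)\,\bG}_{\text{middle}}\;
\underbrace{\bigl(g(\mathbf 1)\,\bG\bigr)^M}_{\text{right}}\;\bC^{2M}.
\end{align*}
The only arcs of $P$ are those of its gadgets. In $Q$, call the $2M$ copies of $\bG$ in the left and right parts \emph{outer}. In addition to the arcs of the gadgets, we join the $r$th outer $\bG$ to the $r$th last $\bC$, for $1\le r\le2M$. These arcs are nested.

Suppose that $a_i$ is orthogonal to $b_t$. Map $\bG\,g(a_i)\,\bG$ into $\bG\,g(\bar b_t)\,\bG$. Map the $i-1$ preceding factors $\bG\,g(\cdot)$ into the left part and the $M-i$ following factors $g(\cdot)\,\bG$ into the right part. This uses $M-1$ outer copies of $\bG$. The other $M+1$ are joined to $M+1$ copies of $\bC$, to which we map $\bC^{M+1}$. The result is an embedding.

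Conversely, consider an embedding. It uses $M+1$ copies of $\bC$, and cannot use the outer copies of $\bG$ joined to them. So it uses at most $M-1$ outer copies of $\bG$. At least two of the $M+1$ copies of $\bG$ in $P$ are therefore mapped to the middle part, and so is some gadget $g(a_i)$ between them. The arc of this gadget is mapped to the arc of some $g(\bar b_t)$. Hence $g(a_i)\aps g(\bar b_t)$, and $a_i$ is orthogonal to $b_t$.
\end{proof}

To prove Theorem~\ref{thm:ov}, suppose that NAPS with $m=\Theta(n^\alpha)$ can be solved in time $O((nm)^{1-\delta})$. Take an instance of OV with $N$ vectors in each set and $d=\lceil c\log N\rceil$. Put $M=\lceil(Nd)^\alpha/d\rceil$, so that $N^\alpha/d\le M\le N$. Cover the first set by $\lceil N/M\rceil$ groups of $M$ vectors, and apply Lemma~\ref{lem:ov} to each group and the second set. For large $N$ these instances have $m=\Theta(n^\alpha)$. Building and solving all of them takes time
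\[
O\Bigl(\frac NM\bigl(Nd+(NMd^2)^{1-\delta}\bigr)\Bigr)=O\bigl(N^{2-\min\{\alpha,\delta\}}d^2\bigr).
\]
For every constant $c$ this is $O(N^{2-\min\{\alpha,\delta\}/2})$, contradicting the OV conjecture.

\subsection{Longest Common Subsequence}
Let $x=x_1\cdots x_p$ and $y=y_1\cdots y_q$ be strings over $\{\bA,\bU\}$, with $N=p+q$. We may assume that $0\le k\le\min\{p,q\}$. Put $r=N-k$, so that $N/2\le r\le N$, and let
\[
P=x_1\bG\,x_2\bG\cdots x_p\bG\;\bC\;\bG y_q\cdots\bG y_2\,\bG y_1,
\qquad
Q=(\bA\bU\bG)^r\;\bC\;(\bG\bA\bU)^r.
\]
The pattern has no arcs. For $1\le t\le r$, \emph{layer} $t$ of $Q$ consists of the $t$th triple from the left and the $t$th triple from the right. In each layer we join the left $\bA$ to the right $\bU$, and the left $\bU$ to the right $\bA$. Of any two of these arcs one encloses the other. We have $m=2N+1$ and $n=6r+1$, and the construction takes $O(N)$ time. Theorem~\ref{thm:lcs} now follows from the next lemma.

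\begin{lemma}
The strings $x$ and $y$ have a common subsequence of length $k$ if and only if $P\aps Q$.
\end{lemma}
\begin{proof}
Call two sequences $t_1<\cdots<t_p$ and $u_1<\cdots<u_q$ in $\{1,\ldots,r\}$ a \emph{schedule} if $x_i=y_j$ whenever $t_i=u_j$. The two sequences of a schedule share at least $p+q-r=k$ values, and these give a common subsequence. Conversely, given a common subsequence of length $k$, we can interleave $x$ and $y$ while identifying the $k$ matched pairs of letters. This gives a string of length $r$, and the positions of $x$ and $y$ in it form a schedule. It remains to show that a schedule exists if and only if $P\aps Q$.

Given a schedule, map $x_i\bG$ into the left triple of layer $t_i$, map $\bG y_j$ into the right triple of layer $u_j$, and map $\bC$ to $\bC$. Each arc joins two different letters of one layer. So no arc has both ends in the image, and the map is an embedding.

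Given an embedding, $\bC$ is mapped to $\bC$. Hence each $x_i$ is mapped into the left triple of some layer $t_i$, and each $y_j$ into the right triple of some layer $u_j$. In $P$ there is a $\bG$ between $x_i$ and $x_{i+1}$, while a left triple has its only $\bG$ at the end. Thus $t_i<t_{i+1}$, and symmetrically $u_j<u_{j+1}$. If $t_i=u_j$ and $x_i\ne y_j$, the images of $x_i$ and $y_j$ would be joined by an arc, which is impossible. The two sequences therefore form a schedule.
\end{proof}

\end{document}
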